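\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\bB{\mathbf B}
\def\rd{\mathrm d}
\DeclareMathOperator{\APT}{APT}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Hom}{Hom}

\title{Weak fillings beyond symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

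\begin{document}
\begin{abstract}
We construct a closed contact $5$-manifold that has no weak filling, although its rational symplectic field theory has an augmentation for generic twisted coefficients. This answers a question of Zhou in the case of weak fillings. The obstruction is an integral Novikov homology, and we match it with a construction of fillings from nonsingular closed $1$-forms. As further consequences, (1) every union of chambers of a rational hyperplane arrangement is exactly the set of cohomology classes of weak fillings of some contact $5$-manifold; (2) every knot gives a contact $5$-manifold that is weakly fillable if the knot is fibered, and only if its Alexander polynomial is monic.
\end{abstract}
\maketitle

\section{Introduction}
Deciding which contact manifolds bound symplectic manifolds is one of the basic problems of contact topology. A strong filling is in particular a weak filling, and a weakly fillable contact manifold is tight. Neither implication can be reversed; for higher dimensions see \cite{MNW,BGM,BGMZ}. The two kinds of fillings are best considered together through the set
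\[
\cF(Y):=\bigl\{\,[\omega|_Y] \ \big|\ (W,\omega)\text{ is a weak filling of }Y\,\bigr\}\subset H^2(Y;\R).
\]
This set is invariant under positive scaling, and it contains $0$ exactly when $Y$ is strongly fillable \cite[Proposition 6]{MNW}.

The systematic source of obstructions is symplectic field theory (SFT) \cite{EGH}. A weak filling induces an augmentation of SFT, with coefficients twisted by $H_2(Y)$. The algebraic torsion of Latschev and Wendl \cite{LW} and the algebraic planar torsion $\APT$ of Moreno and Zhou \cite{MZ} obstruct such augmentations, in full SFT and in rational SFT (RSFT) respectively. Zhou \cite[Theorem A]{Zhou} showed that algebraic planar torsion accounts for all the non-fillable examples then known in dimension at least $5$. He asked whether there are obstructions to strong and weak fillings beyond the non-existence of augmentations \cite[\S 1]{Zhou}. For weak fillings there are, already in dimension $5$.

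\begin{thmx}\label{thm:SFT}
There is a closed connected contact $5$-manifold $Y$, with $H_2(Y;\Z)=\Z A$, such that:
\begin{enumerate}
\item $Y$ has no weak filling;
\item for every character $\chi:H_2(Y;\Z)\to\C^*$ with $\chi(A)$ transcendental, the RSFT of $Y$ twisted by $\chi$ has an augmentation over $\C$.
\end{enumerate}
In particular, the fully twisted algebraic planar torsion $\APT_{\mathrm{tw}}(Y)$ is infinite, and $Y$ is tight.
\end{thmx}

The reason is arithmetic. SFT is defined over $\Q$, so augmentations can be moved by arbitrary field embeddings, and these do not distinguish a Novikov variable from its inverse. The existence of a filling, on the other hand, can depend on the sign of the symplectic area. In fact, it can depend on signs in an arbitrary way.

\begin{thmx}\label{thm:chambers}
Let $H$ be a finitely generated free abelian group and let $A_1,\dots,A_r\in H$ be non-zero, where $r\ge1$. Let $\mathcal C$ be any union of connected components of
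\[
\bigl\{\,\Omega\in\Hom(H,\R)\ \big|\ \Omega(A_1)\cdots\Omega(A_r)\neq0\,\bigr\}.
\]
Then there is a closed connected contact $5$-manifold $Y$ with $H_2(Y;\Z)=H$ and $\cF(Y)=\mathcal C$.
\end{thmx}

For instance, a contact manifold can be weakly fillable in a class $\Omega$ and not in the class $-\Omega$. The twisted obstructions of \cite{NW,LW,MNW} cannot detect this, since they depend only on the kernel of $\Omega$.

There is a similar phenomenon for closed manifolds. The knot surgery manifolds of Fintushel and Stern \cite{FS} are symplectic if the knot is fibered, and only if its Alexander polynomial is monic. We obtain a contact analogue.

\begin{thmx}\label{thm:knots}
To every knot $K\subset S^3$ one can associate a closed contact $5$-manifold $Y_K$ that is weakly fillable if $K$ is fibered, and only if the Alexander polynomial of $K$ is monic. If $K$ is alternating, then $Y_K$ is weakly fillable if and only if $K$ is fibered.
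\end{thmx}

All three theorems come from one construction. A \emph{block} $\bB$ is a pair of overlapping balls $B_1,B_2$ in a $3$-manifold $Q$. It determines two Lagrangian disks in $T^*Q$ which meet along $B_1\cap B_2$. We assemble several of these cotangent bundles into a Liouville manifold $X$, and let $Y(X)$ be the result of contact $(+1)$-surgery along the boundaries of all the disks. There is a natural map $\iota:Y(X)\to X$.

By Mayer--Vietoris, a class $\Omega\in H^2(X;\R)$ induces a class in $H^1(B_1\cap B_2;\R)$ for each block. This class has a Novikov homology $\HN(\bB,\Omega)$ with integer coefficients. We call $\Omega$ \emph{fibered} on $\bB$ if the class contains a nonsingular closed form with suitable boundary behavior. Precise definitions are in \S\ref{s:geometry}. The main theorem compares these two conditions with fillability.

\begin{thmx}\label{thm:main}
Let $X$ be an assembly of blocks and let $\Omega\in H^2(X;\R)$.
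\begin{enumerate}
\item If $\iota^*\Omega\in\cF(Y(X))$, then $\HN(\bB,\Omega)=0$ for every block $\bB$ of $X$.
\item If $\Omega$ is fibered on every block of $X$, then $\iota^*\Omega\in\cF(Y(X))$.
\end{enumerate}
\end{thmx}

Symplectic $6$-manifolds are semipositive. Hence Theorems \ref{thm:chambers}, \ref{thm:knots}, \ref{thm:main} and part (1) of Theorem \ref{thm:SFT} need no virtual techniques. Part (2) of Theorem \ref{thm:SFT} uses only three formal properties of twisted RSFT, which are recalled in \S\ref{s:applications}.

\begin{remark}\label{rmk:scope}
Theorem \ref{thm:SFT} concerns uncompleted coefficient rings, as in \cite{LW} and in the definition of $\APT_{\mathrm{tw}}$ in \cite{Zhou}. We do not claim that the augmentations are continuous for a Novikov completion. Nor do we produce an augmentation for the trivial character, so we do not settle Zhou's question for strong fillings.
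\end{remark}

Several ingredients have precedents. The relation between Novikov homology, nonsingular closed $1$-forms and Lagrangian disjunction goes back to Sikorav \cite{Sik} and Latour \cite{Lat}, and the asymmetry between a class and its negative is familiar from the Bieri--Neumann--Strebel invariant \cite{BNS}. Lagrangians associated to domains in the base of a cotangent bundle appear in \cite{NZ}, and Lazarev and Sylvan \cite{LS} removed disks of a similar kind to obtain Floer theories that depend on the coefficient ring. Floer theory in filled cobordisms is developed in \cite{CO}. Avdek, Li and Zhou \cite{ALZ} use the Floer theory of co-cores to obstruct fillings of $(+1)$-surgeries, in cases where contact homology vanishes.

\subsection*{Organization of the paper}
Blocks and the associated contact manifolds are constructed in \S\ref{s:geometry}. In \S\ref{s:Floer} we set up integral Floer homology in a Liouville cobordism with a weakly filled concave end. The two parts of Theorem \ref{thm:main} are proved in \S\ref{s:obstruction} and \S\ref{s:filling}, and the remaining theorems in \S\ref{s:applications}.

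\section{Geometric constructions}\label{s:geometry}
We use the integral Novikov ring
\[
\cN=\Bigl\{\ \sum_{k} n_kT^{a_k}\ \Big|\ n_k\in\Z,\ a_k\in\R,\ a_k\to+\infty\Bigr\}.
\]
An element of $\cN$ is a unit if and only if its lowest order coefficient is $\pm1$.

\subsection{Blocks}
Let $Q\subset\R^3$ be a closed round ball from whose interior finitely many open round balls with disjoint closures have been removed. We call these the \emph{holes}. Their boundary spheres form a basis of $H_2(Q;\Z)$.

\begin{definition}
A \emph{block} $\bB=(Q,B_1,B_2)$ consists of such a $Q$, with at least one hole, and two smoothly embedded closed balls $B_1,B_2$ in its interior. We require that $\partial B_1$ and $\partial B_2$ are transverse, and that neither ball contains the other. We write
\[
U=B_1\cap B_2,\qquad R_i=U\cap\partial B_i.
\]
A vector field on $U$ is \emph{adapted} if it points out of $B_1$ along $R_1$ and into $B_2$ along $R_2$.
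\end{definition}

Let $\Omega\in H^2(Q;\R)$ be represented by a form $\sigma$, and let $\theta_i$ be a primitive of $\sigma$ near $B_i$. Put $\nu_\Omega=[\theta_2-\theta_1]\in H^1(U;\R)$. If a cycle $\gamma$ in $U$ bounds chains $\Delta_i\subset B_i$, then
\begin{equation}\label{eqn:MV}
\nu_\Omega(\gamma)=\Omega(\Delta_2-\Delta_1).
\end{equation}

\begin{definition}
We let $\HN(\bB,\Omega)$ be the homology of $(U,R_2)$ with coefficients in the rank one local system over $\cN$ with holonomy $T^{\nu_\Omega}$. The class $\Omega$ is \emph{fibered} on $\bB$ if there are a closed $1$-form $\theta$ representing $\nu_\Omega$ and an adapted vector field $w$ with $\theta(w)>0$ on $U$.
\end{definition}

Let $g$ be a Morse function on $U$ with an adapted Morse--Smale gradient-like vector field. Then $\HN(\bB,\Omega)$ is the homology of the free $\cN$-module on the critical points, with differential
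\begin{equation}\label{eqn:Morse}
\partial x=\sum_{y}\sum_{\ell}\pm\,T^{\int_\ell\theta}\,y .
\end{equation}
Here $\theta$ represents $\nu_\Omega$, and $\ell$ runs over the rigid trajectories from $y$ up to $x$. This formula fixes our convention for the holonomy.

\subsection{Three families of blocks}

\begin{example}[The ring block]\label{ex:ring}
Take a horizontal disk and a hemisphere that crosses it transversely along a circle, and let $B_1,B_2$ be thin neighborhoods of them. Put one hole, with boundary $S$, in the bounded component of $\R^3\setminus(B_1\cup B_2)$. Then
\[
U=S^1_\varphi\times[-1,1]^2_{x,y},\qquad R_1=\{x=\pm1\},\qquad R_2=\{y=\pm1\},
\]
and $\nu_\Omega(S^1)=\pm\Omega(S)$. If $\Omega(S)=0$, then $\HN(\bB,\Omega)\cong\cN^2\ne0$. If $\Omega(S)\neq0$, then $\Omega$ is fibered, with $\theta=c\,\rd\varphi$ and $w=c\,\partial_\varphi+x\partial_x-y\partial_y$ for the appropriate $c\ne0$.
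\end{example}

The other two families come from the following \emph{finger construction}. Let $w$ be a vector field on $\R^3$ that equals $\partial_z$ outside a compact set. Let $s_1,\dots,s_n$ be distinct trajectories running from $z=-\infty$ to $z=+\infty$. Choose flow box coordinates $(\zeta,\tau)$ along each $s_m$, with $s_m=\{\zeta=0\}$ and $w=\partial_\tau$. Take two very large round balls $G_1,G_2$, centered far below and far above the origin, whose intersection is a large lens containing the compact set. The field $w$ enters the lens through $\partial G_2$ and leaves it through $\partial G_1$. For $M\gg0$ and each $m$, remove the fingers
\[
\{\tau>M|\zeta|^2-1\}\ \text{ from }G_1,\qquad \{\tau<1-M|\zeta|^2\}\ \text{ from }G_2,
\]
and round the edges transversely to $w$. This gives balls $B_1,B_2$. The two fingers along $s_m$ overlap around the point $(\zeta,\tau)=0$, and there we put a hole with boundary $S_m$.

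In the resulting block, $U$ is the lens minus tubular neighborhoods of the $s_m$, and $w$ is adapted. By \eqref{eqn:MV}, $\nu_\Omega$ takes the value $\pm\Omega(S_m)$ on a meridian of $s_m$.

\begin{example}[The knot block]\label{ex:knot}
Take a single trajectory, tied in a knot $K$, and let $S$ be the boundary of the hole. Then $U$ is the exterior of $K$, and $R_1,R_2$ are meridional annuli. The chain complex of $(U,R_2)$ over $\Z[t^{\pm1}]$ is homotopy equivalent to a square Alexander matrix. So if $a=\Omega(S)\ne0$, then $\HN(\bB,\Omega)=0$ if and only if $\Delta_K(T^{a})$ is a unit, that is, if and only if the Alexander polynomial $\Delta_K$ is monic.

If $K$ is fibered and $a\neq0$, then $\Omega$ is fibered. Indeed, choose the fibration $f:U\to S^1$ to be the meridional coordinate near $\partial U$, and take for $\theta$ a multiple of $\rd f$. There is a vector field on which $\theta$ is positive and which is tangent to the meridians near $\partial U$. Adding a small adapted vector field makes it adapted.
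\end{example}

\begin{example}[The Morse block]\label{ex:Morse}
Fix $k\ge1$. Deform the function $z$ on a compact set to a Morse function $g$ with two critical points $a,b$ of indices $1,2$, and choose a gradient-like field with one transverse connecting trajectory. In an intermediate level set, the ascending circle of $a$ and the descending circle of $b$ look like the lines $\{y=0\}$ and $\{y=x\}$ near their common point. Change the vector field so that the second line becomes the graph of a function with $2k+1$ simple zeros.

The new field $w$ has trajectories $\ell_0,\dots,\ell_{2k}$ from $a$ to $b$, with alternating signs. The two circles bound $2k$ consecutive bigons. Let $s_m$ be a trajectory through the interior of the $m$th bigon. Apply the finger construction, with fingers disjoint from the ascending and descending manifolds of $a$ and $b$. The cycle $\ell_m-\ell_{m-1}$ is homologous in $U$ to the boundary of the $m$th bigon, hence to a meridian of $s_m$. We orient $S_m$ so that $\nu_\Omega(\ell_m-\ell_{m-1})=\Omega(S_m)$.
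\end{example}

\begin{lemma}\label{lem:Morse}
For the Morse block, write $\Omega(S_m)=e_m-e_{m-1}$ with $e_0,\dots,e_{2k}\in\R$.
\begin{enumerate}
\item $\HN(\bB,\Omega)=0$ if and only if $\sum_m(-1)^mT^{e_m}$ is a unit in $\cN$.
\item If the minimum of the $e_m$ is attained exactly once, then $\Omega$ is fibered.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \eqref{eqn:Morse}. For (2) we use Morse's cancellation theorem in the following local form \cite{Lau}. Let two critical points $b,a$ of a function $f$ be joined by a single transverse trajectory, and suppose that all other trajectories descending from $b$ cross the level $f(a)-\epsilon$. Let $P$ be the closure of the part of the descending manifold of $b$ above that level. Then $a$ and $b$ can be removed by changing $f$ in any given neighborhood of $P$.

Represent $\nu_\Omega$ by a form $\theta$ vanishing near $a$ and $b$, so that $|\theta(w)|\le c\,\rd g(w)$ for some constant $c$. For small $s>0$, the field $w$ is gradient-like for $\vartheta=\rd g+s\theta$, and exactly one of the $\ell_m$ minimizes $\int_{\ell_m}\vartheta$. Write $\vartheta=\rd f$ on the universal cover of $U$. Lift this shortest trajectory, and call its ends $\tilde a,\tilde b$.

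The lifts of the other $\ell_m$ descending from $\tilde b$ end strictly below the level $f(\tilde a)$. All remaining trajectories descending from $b$ leave through the bottom of the lens, far below $g(a)$, so for small $s$ their lifts pass well below that level too. The theorem therefore applies to $f$. The set $P$ is compact and lies in the descending manifolds of $\tilde b$ and $\tilde a$. Hence $P$, and also a neighborhood of $P$, projects injectively to the interior of $U$.

We can thus push the cancellation down to $U$. This gives a nowhere vanishing closed form in the class $s\nu_\Omega$, equal to $\vartheta$ near $\partial U$. It is positive on some vector field that agrees with $w$ near $\partial U$.
\end{proof}

\subsection{From blocks to contact manifolds}\label{ss:assembly}
Let $\widehat Q$ be $Q$ with cylindrical ends $[0,\infty)_y\times\partial Q$ attached. Let $v$ be the vector field that vanishes on $Q$ and equals $a(y)\partial_y$ on the ends, where $a(y)>0$ for $y>0$ and $0\le a'\le\frac12$. The form $\lambda=p\,\rd q-\rd\langle p,v\rangle$ makes $T^*\widehat Q$ the completion of a Liouville domain with skeleton $Q$. The part lying over the open end attached to a hole is invariant under the Liouville flow. Its ideal boundary is an open set $S^2\times\R^3$ carrying the class of the hole, which we call a \emph{pocket}.

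Given a block, identify a neighborhood of $B_i$ in the interior of $Q$ with the ball $\{r_i<4\}\subset\R^3$, where $r_i$ is the radius. We do this so that:
\begin{itemize}
\item $B_i=\{r_i\le3\}$;
\item $\{r_i\le2\}$ is disjoint from the other neighborhood;
\item $\rd r_1$ and $\rd r_2$ are linearly independent where $r_1,r_2\ge3$.
\end{itemize}
Let $q_i$ be the center, and put $E_i=\{r_i\le1\}$. For a curve $\gamma$ in the half-strip $\{0\le r<4,\ s\ge0\}$, consider
\[
L_i(\gamma)=\{\,(q,p)=(re,se)\mid (r,s)\in\gamma,\ e\in S^2\,\}\subset T^*Q .
\]
Let $\gamma_1$ be a smooth curve that starts at the origin and runs up a segment of the $s$-axis, continues as the graph of a function $\beta'(r)$ over $0<r<\frac72$, and ends by running up the line $r=\frac72$. We require $\beta'=0$ on $[2,3]$ and $\beta'>0$ elsewhere, and we normalize $\beta(3)=0$. Then $L_i:=L_i(\gamma_1)$ is a Lagrangian copy of $\R^3$, conical at infinity over a Legendrian sphere $\Lambda_i$. By our choices,
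\[
L_1\cap L_2=U,
\]
and near $U$ the Lagrangian $L_i$ is the graph of $\rd\beta_i$, where $\beta_i=\beta(r_i)$. Let $\Gamma_i$ be the Legendrian sphere given by the \emph{inward} conormal of $\partial E_i$.

\begin{definition}
An \emph{assembly} of blocks $\bB_1,\dots,\bB_n$ is a connected Liouville manifold $X$ obtained as follows. Start with $\bigsqcup_jT^*\widehat Q_j$, possibly together with one more component $T^*\widehat Q_0$ that carries no balls. Attach Weinstein handles along some of the spheres $\Gamma_i$, and successively inside the pockets and the regions of the boundary created from them. Finally, complete.
\end{definition}

Let $Y_+$ be the ideal boundary of $X$. We define $Y=Y(X)$ as the contact $(+1)$-surgery along the spheres $\Lambda_1,\Lambda_2\subset Y_+$ of all the blocks \cite{CoE}. Thus there is a Weinstein cobordism $C$ with concave boundary $Y$ and convex boundary $Y_+$. It has one $3$-handle for each sphere, and the co-cores are \emph{disjoint} Lagrangian disks bounded by these spheres.

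The cobordism $C$ retracts onto the union of $Y_+$ and the co-cores. Sending the co-cores to the corresponding $L_i$ defines a map $\iota:C\to X$ up to homotopy. We use the same letter for its restriction to $Y$.

\begin{lemma}\label{lem:topology}
Let $H\ne0$ be a finitely generated free abelian group, and let $h_j:H_2(Q_j;\Z)\to H$ be homomorphisms, one for each block. There is an assembly $X$ with $H_2(X;\Z)=H$ such that $Q_j\subset X$ induces $h_j$, and such that $\iota_*:H_2(Y;\Z)\to H_2(X;\Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
Choose $Q_0$ with $H_2(Q_0)=H$, and join all pockets by $1$-handles. In the resulting region, $c_1=0$ and all second homology classes are spherical. By the $h$-principle for Legendrian immersions and general position \cite[Chapter 7]{CE}, we can represent the classes $S-h_j(S)$ there by disjoint Legendrian spheres, where $S$ runs over the holes of the blocks. Attach $3$-handles along these spheres and along all the $\Gamma_i$. Then $H_2(X)=H$, as required.

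Regard $X$ as a compact domain. The group $H_3(X)$ is freely generated by disjoint spheres $\Sigma_i$, each made of $E_i$, the cone over $\Gamma_i$ and the core of its handle. The intersection form is skew, so it vanishes. Each disk $L_i$ meets its own $\Sigma_i$ once, transversely at $q_i$, and misses the others. Hence these disks form a basis of $H_3(X,Y_+)$. As $H_2(X,Y_+)=H^4(X)=0$, we get a split exact sequence
\[
0\to\bigoplus\Z[\Lambda_i]\to H_2(Y_+)\to H_2(X)\to0 ,
\]
where the sum includes all blocks. Therefore $\iota_*:H_2(C)\to H_2(X)$ is an isomorphism.

The splitting also gives $3$-cycles in $Y_+$ dual to the $\Lambda_i$. So the meridian $2$-spheres of the $\Lambda_i$ are null-homologous in $Y$. Since $C$ is obtained from $Y$ by attaching $3$-cells along these meridians, $H_2(Y)\cong H_2(C)$.
\end{proof}

\subsection{Moving the Lagrangians into the symplectization}
Fix a block of an assembly $X$. The complement of the skeleton $X_0\subset X$ is the symplectization $SY_+=(0,\infty)_\rho\times Y_+$.

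Let $\phi$ be a parameter on $\gamma_1$ that vanishes at the origin and grows so fast that $s+\phi$ has positive derivative. The curves
\[
\gamma_t=\bigl(tr,\ s+(1-t)\phi\bigr),\qquad 0\le t\le1,
\]
give a Lagrangian isotopy $L_i(\gamma_t)$ from the cotangent fiber at $q_i$ to $L_i$. It is stationary near $q_i$, and conical at infinity over a Legendrian isotopy $\Lambda_i^t$ with $\Lambda_i^1=\Lambda_i$.

\begin{lemma}\label{lem:skeleton}
There is a Hamiltonian diffeomorphism $\Phi$ of $T^*\widehat Q$ such that
\[
\Phi(L_i(\gamma_t))\cap X_0=\{q_i\}\qquad\text{for }i=1,2\text{ and all }t.
\]
Its Hamiltonian has compact support and vanishes over a neighborhood of $E_1\cup E_2$.
\end{lemma}
\begin{proof}
The set $X_0\cap T^*\widehat Q$ consists of $Q$, possibly the cones over $\Gamma_1,\Gamma_2$, and a part lying over the ends attached to the holes. The trace $Z=\bigcup_{i,t}L_i(\gamma_t)$ is closed, has dimension $4$, and lies over a compact subset of the interior of $Q$. Over $\{r_i<2\}$ it meets $X_0$ only at $q_i$, since its covectors there point outwards.

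Join $E_1$, $E_2$ and the boundaries of the holes by unknotted arcs in the pattern of a tree, and let $G$ be the union of these sets. Since $1+4<6$, a small Hamiltonian diffeomorphism $\Psi_1$, supported near the arcs and away from their endpoints, achieves $\Psi_1(G)\cap Z=\{q_1,q_2\}$. The same then holds for a neighborhood $G'$ of $G$ in $Q$.

The complement of a regular neighborhood of $G$ is a collar of the outer boundary of $Q$. So a compactly supported isotopy of $\widehat Q$ pushes $Q$ into $G'$, and is stationary near $E_1\cup E_2$ and on the ends attached to the holes. Let $\Psi_2$ be its cotangent lift, cut off for large $|p|$. Then $\Phi=(\Psi_1\Psi_2)^{-1}$ has the required properties.
\end{proof}

We obtain isotopies of Lagrangian cylinders
\[
T_i^t:=\Phi(L_i(\gamma_t))\setminus\{q_i\}\subset SY_+ .
\]
Each $T_i^t$ is the cone over $\Lambda_i^0$ for small $\rho$ and the cone over $\Lambda_i^t$ for large $\rho$, and $T_i^0$ is the whole cone over $\Lambda_i^0$. Moreover $T_1^1\cap T_2^1=\Phi(U)$. If $f_i$ is the primitive of $\lambda$ on $T_i^1$ that vanishes for small $\rho$, then
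\begin{equation}\label{eqn:balanced}
f_1=f_2\quad\text{on }\Phi(U).
\end{equation}
Indeed, $\Phi^*\lambda=\lambda+\rd F$ with $F=0$ near $q_1$ and $q_2$. On $U$, both $f_i\circ\Phi$ equal $F+\int_0^2\beta'(r)\,\rd r$.

\section{Floer homology in weakly filled cobordisms}\label{s:Floer}
Let $(C,\lambda)$ be a $6$-dimensional Liouville cobordism with concave boundary $Y$ and convex boundary $Y_+$, and let $\widehat C$ be its completion at the convex end. Let $(W,\omega_W)$ be a weak filling of $Y$. Put $\omega_Y=\omega_W|_{TY}$, and suppose that an extension of $[\omega_Y]$ to $C$ is given.

\subsection{Gluing}
Let $\alpha=\lambda|_Y$. A collar of $\partial W$ is $(-\epsilon,0]_\rho\times Y$ with the form $\omega_Y+\rd(\rho\alpha)$, and by the weak filling condition this form is symplectic for all $\rho\ge0$ \cite[\S 1]{MNW}. Fix a cylindrical almost complex structure $J_Y$, compatible with $\rd(\rho\alpha)$ and satisfying $\rho\alpha\circ J_Y=\rd\rho$. It is tamed by $\omega_Y+\rd(\rho\alpha)$ for $\rho\ge\rho_0$, if $\rho_0$ is large.

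Enlarge $W$ up to the level $\rho_0$. Rescale $\lambda$ so that the concave end of $C$ has a collar $[\rho_0,\rho_1]\times Y$ with $\lambda=\rho\alpha$. Put $V=W\cup\widehat C$, and let $C^\circ\subset\widehat C$ be the complement of this collar.

Fix once and for all an $\omega_W$-tame almost complex structure on $W$ that extends $J_Y$ and for which all simple holomorphic spheres are regular. An almost complex structure on $V$ is \emph{admissible} if it is this fixed structure on $W$, equals $J_Y$ on the collar, is $\rd\lambda$-compatible on $\widehat C$, and is cylindrical at infinity.

Represent the given class by a closed form $\eta_0$ on $\widehat C$ that equals $\omega_Y$ on the collar and is pulled back from $Y_+$ at infinity. We call $\eta=\eta_0+\rd\tau$ \emph{allowed} if $\tau$ vanishes on the collar and is pulled back from $Y_+$ at infinity. Let $\mu$ be a nondecreasing function of $\rho$ on the collar, equal to $1$ near $\rho_0$, and equal to a constant $\mu_\infty$ near $\rho_1$ and on $C^\circ$. Define a closed form on $V$ by
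\begin{equation}\label{eqn:omega}
\omega=\omega_W\ \text{ on }W,\qquad\omega=\rd(\mu\lambda)+\eta\ \text{ on }\widehat C .
\end{equation}
Given $\eta$, any compact family of admissible almost complex structures is tamed by $\omega$ once $\mu_\infty$ is large.

\subsection{The Floer complex}
By a \emph{pair} we mean two properly embedded $\rd\lambda$-Lagrangian copies $P_1,P_2\subset C^\circ$ of $\R^3$ that are conical and disjoint at infinity. Choose primitives $f_i$ of $\lambda|_{P_i}$, and put $\cA=f_1-f_2$ on $P_1\cap P_2$. A strip \emph{from $x$ to $y$} is one whose oriented boundary runs from $y$ to $x$ along $P_1$, and back along $P_2$.

The next lemma is the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}, applied at the concave end.

\begin{lemma}\label{lem:escape}
For admissible almost complex structures, every holomorphic disk with boundary on $P_i$ is constant, and every nonconstant holomorphic sphere lies in $W$. If $(J_t)_{t\in[0,1]}$ is an admissible family, then every $J_t$-holomorphic strip $u$ from $x$ to $y$ satisfies
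\[
\int_{u^{-1}(C^\circ)}u^*\rd\lambda\le\cA(x)-\cA(y).
\]
\end{lemma}
\begin{proof}
Let $c\in(\rho_0,\rho_1)$ be a regular value of $\rho\circ u$, and let $D$ be the part of the domain that is mapped above the level $c$. Let $\mathbf n$ be the outward normal along the part of $\partial D$ in that level. The positive tangent there is $j\mathbf n$, and
\[
\lambda(\rd u(j\mathbf n))=\rd\rho(\rd u(\mathbf n))\le0 .
\]
By Stokes' theorem, $\int_Du^*\rd\lambda$ is at most $\cA(x)-\cA(y)$ for a strip, and at most $0$ for a disk or a sphere. The integrand is positive wherever $\rd u\ne0$, and all claims follow.
\end{proof}

If $P_1\cap P_2$ is finite, then some allowed $\eta$ vanishes near $P_1\cup P_2$. To see this, take primitives of $\eta_0$ near $P_1$ and near $P_2$, pulled back from $Y_+$ at infinity. Change one of them by an exact form so that they agree near the intersection points, then glue them and cut off. For such an $\eta$, both $P_i$ are Lagrangian for $\omega$.

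\begin{proposition}\label{prop:Floer}
Let $(P_1,P_2)$ be a transverse pair. Choose a generic admissible family $(J_t)$, an allowed $\eta$ vanishing near the pair, and $\mu_\infty$ large. Then the count of rigid strips
\[
\partial x=\sum_y\ \sum_{u\text{ from }x\text{ to }y}\pm\,T^{\int u^*\omega}\,y
\]
is a differential on the free $\cN$-module generated by $P_1\cap P_2$. Its homology $\HF(P_1,P_2)$ does not depend on $(J_t)$, $\eta$ or $\mu$. It is invariant under compactly supported Lagrangian isotopies of $P_1$ and $P_2$ in $C^\circ$.
\end{proposition}
\begin{proof}
First fix $\omega$. The $P_i$ are contractible, so they have unique spin structures, which orient the moduli spaces \cite[Chapter 8]{FOOO}. The maximum principle at infinity confines strips to a compact set, and there are no disk bubbles by Lemma \ref{lem:escape}.

Sphere bubbles are excluded as in \cite{HS}. They lie in $W$, where the almost complex structure is fixed and regular. Since $\dim V=6$, they all have $c_1\ge0$, and those with $c_1=0$ cover a countable union of surfaces. Every strip passes through $C^\circ$, so perturbations of $J_t$ in $C^\circ$ suffice to make the moduli spaces regular and their evaluation maps transverse to these surfaces \cite[\S\S 3.2, 3.4]{MS}. A family of strips of dimension at most $1$ sweeps out a set of dimension at most $3$, and hence misses them. A bubble with $c_1>0$ lowers the index by at least $2$ and cannot occur in such a family.

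Thus the moduli spaces of dimension at most $1$ with bounded area are compact up to breaking. The same argument applies to continuation maps and their homotopies, provided the data vary only in $C^\circ$. So $\partial^2=0$, and the homology is independent of $(J_t)$ and invariant under Hamiltonian isotopies compactly supported in $C^\circ\cap\{\eta=0\}$.

The moduli spaces do not depend on $\eta$ or $\mu$. Changing these adds to $\omega$ a form $\rd\tau$, where $\tau$ is closed, hence exact, on each $P_i$. The area of a strip from $x$ to $y$ then changes by $c(x)-c(y)$ for some function $c$ on the generators. So the complex changes only by a rescaling of its basis.

Finally, during a generic compactly supported isotopy the two Lagrangians have finitely many intersection points at every time $t_0$. Choose $\eta$ vanishing near their union at time $t_0$. For nearby times, the isotopy is induced by Hamiltonians supported where $\eta=0$, because $H^1_c(\R^3)=0$. Hence all transverse pairs at times near $t_0$ have isomorphic homology, and invariance follows.
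\end{proof}

\section{From Novikov homology to filling obstructions}\label{s:obstruction}
The co-cores of the surgery are disjoint, so their Floer homology vanishes for every filling. We move them to a position in which the complex \eqref{eqn:Morse} is a direct summand of their Floer complex.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $W$ be a weak filling of $Y(X)$ in the class $\iota^*\Omega$. Apply \S\ref{s:Floer} to the surgery cobordism $C$ and the extension $\iota^*\Omega\in H^2(C;\R)$. Fix a block, and let $D_1,D_2\subset\widehat C$ be its completed co-cores. Then $\HF(D_1,D_2)=0$.

\smallskip\noindent\emph{Step 1: the isotopy.}
Extend the Legendrian isotopy $\Lambda_i^t$ to a contact isotopy of $Y_+$ starting at the identity. Lift it to the symplectization and cut it off, to get a Hamiltonian isotopy $\psi_i^t$ of $\widehat C$ supported in the convex end. Then $D_i^0=(\psi_i^1)^{-1}(D_i)$ is conical over $\Lambda_i^0$ at infinity. After a compactly supported perturbation, $D_1^0$ and $D_2^0$ meet transversely in a finite set $O$.

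For $\kappa>0$, write $\kappa T_i^t$ for the image of $T_i^t$ under $\rho\mapsto\kappa\rho$. For $\kappa\gg0$ we can replace the conical end of $D_i^0$ by $\kappa T_i^t$. Call the result $P_i^t$. Note that $P_i^0=D_i^0$. The family
\[
\psi_i^1\circ(\psi_i^t)^{-1}(P_i^t),\qquad 0\le t\le1,
\]
is constant at infinity and joins $D_i$ to $P_i^1$. By Proposition \ref{prop:Floer}, every transverse perturbation of $(P_1^1,P_2^1)$ has vanishing Floer homology.

We have $P_1^1\cap P_2^1=O\sqcup\kappa\Phi(U)$. Normalize the primitives to vanish on the conical parts where the replacement was made. Then $\cA=0$ on $\kappa\Phi(U)$ by \eqref{eqn:balanced}, while $\cA|_O$ does not depend on $\kappa$.

\smallskip\noindent\emph{Step 2: the local model.}
Near $\kappa\Phi(U)$ we use the chart $\kappa\Phi$, composed with the fiberwise translation by $\rd\beta_2$. This chart multiplies areas by $\kappa$. In it, $P_2^1$ is the zero section and $P_1^1$ is the graph of $\rd g_0$, where $g_0=\beta_1-\beta_2$.

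Put $U_d=\{r_1,r_2\le3+d\}$. Choose a metric on $S^3\supset Q$ for which $\rd r_1\perp\rd r_2$ near $\partial B_1\cap\partial B_2$. For small $d>0$, the set $U_{2d}$ is a copy of $U$ on which $\nabla g_0$ is adapted, and the critical set of $g_0$ in it is $U$. Since $g_0$ vanishes to infinite order along $U$, its restriction to $U_{2d}$ extends to a function on $S^3$ whose $C^3$-norm tends to $0$ with $d$.

We recall Floer's theorem \cite{Floer}. Let $g$ be a sufficiently $C^3$-small function on a closed Riemannian manifold. Then there is a compatible family $J_t^g$ on the cotangent bundle, depending continuously on $g$, for which the holomorphic strips between the graph of $\rd g$ and the zero section are exactly the thin strips lying over the gradient trajectories of $g$. They are regular when the trajectories are transverse. If the two Lagrangians carry the same spin structure, the rigid strips are counted with the signs of Morse theory; see also \cite{FOOO,Sch}.

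Fix $\delta>0$ and then $d>0$ so small that this theorem applies, that $|\rd g_0|<\delta$, and that
\[
N=\{q\in U_d,\ |p|\le\delta\}\ \subset\ N'=\{q\in U_{2d},\ |p|\le2\delta\}
\]
lie in the chart. Let $g$ be a generic $C^\infty$-small perturbation of $g_0$ supported in the interior of $U_d$, and change $P_1^1$ to the graph of $\rd g$ there. Choose a generic admissible family that equals $J_t^g$ on $N'$.

\smallskip\noindent\emph{Step 3: the splitting.}
On the closure of $N'\setminus N$ the two Lagrangians are disjoint and independent of $g$, and the $J_t^g$ are uniformly tame. By the monotonicity lemma, there is $\hbar>0$, independent of $g$ and $\kappa$, with the following property: a strip that meets $N$ and leaves $N'$ has area at least $\hbar$ inside $N'$, measured in the chart.

Take $g$ so close to $g_0$ that its critical values in $U_d$ have absolute value less than $\hbar/2$. Take $\kappa$ so large that $|\cA|<\kappa\hbar/2$ on $O$. Then any two generators have action difference less than $\kappa\hbar$. By Lemma \ref{lem:escape}, a strip with one end in $N$ stays in $N'$. Therefore the critical points of $g$ in $U_d$ span a direct summand of the Floer complex, and this summand is acyclic.

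\smallskip\noindent\emph{Step 4: the summand.}
By Floer's theorem, the differential of the summand counts the gradient trajectories of $g$ in $U_{2d}$. Each $L_i$ is a graph over the simply connected set $\{0<r_i<\frac72\}$. So both spin structures restrict over $U_{2d}$ to that of $\R^3$, and the signs are those of Morse theory.

It remains to compute the weights. Up to a rescaling of the generators, they are determined by their values on cycles $\gamma$ formed from trajectories. The corresponding strips form a chain $u_\gamma$ with boundary $\gamma^{(1)}-\gamma^{(2)}$, where $\gamma^{(i)}$ is the lift of $\gamma$ to $P_i^1$. Choose chains $\Delta_i$ bounded by $\gamma^{(i)}$ in the part of $P_i^1$ that comes from $T_i^1$.

The cycle $u_\gamma-\Delta_1+\Delta_2$ lies in the convex end, where $[\omega]=\Omega|_{Y_+}$. Viewed in $X$, it is homologous to the projection of $\Delta_2-\Delta_1$ to $Q$. Since $\omega$ vanishes on the $\Delta_i$, equation \eqref{eqn:MV} gives
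\[
\int_{u_\gamma}\omega=\nu_\Omega(\gamma).
\]
Hence the summand is isomorphic to the complex \eqref{eqn:Morse}, and $\HN(\bB,\Omega)=0$.
\end{proof}

\section{Construction of weak fillings}\label{s:filling}
We deform the symplectic form of $X$ until the Lagrangian disks become disjoint, and then remove them.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Regard $X$ as a compact domain, so large that all the $L_i$ are conical near its boundary. For each block choose $\sigma$, $\theta_1$, $\theta_2$ as in \S\ref{s:geometry}. After adding an exact form to $\theta_2$, we may assume that $(\theta_2-\theta_1)(w)>0$ on $U$ for an adapted vector field $w$. Let $\pi$ denote the projection of the cotangent bundle.

Represent $\Omega$ by a closed form on $X$ that equals $\pi^*\sigma$ near $L_1\cup L_2$, for every block. Let $\chi_i$ be a cutoff function that equals $1$ near $\Lambda_i\subset\partial X$ and is supported in a small neighborhood of $\Lambda_i$. Subtract all the forms $\rd(\chi_i\pi^*\theta_i)$, and call the result $\eta$. Near $L_i$ we have
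\[
\eta=\rd\tau_i,\qquad\tau_i=(1-\chi_i)\pi^*\theta_i .
\]
For small $\epsilon>0$, the form $\omega_\epsilon=\rd\lambda+\epsilon\eta$ makes $X$ a weak filling of $Y_+$, and it equals $\rd\lambda$ near each $\Lambda_i$.

The Moser vector field $Z_\epsilon$, defined near $L_i$ by $\omega_\epsilon(Z_\epsilon,\cdot)=-\tau_i$, moves $L_i$ to an $\omega_\epsilon$-Lagrangian disk $L_i^\epsilon$. This disk equals $L_i$ near the boundary. Where $\chi_i=0$, the flow is a fiberwise translation, so near $U$ the disk $L_i^\epsilon$ is the graph of $\rd\beta_i-\epsilon\theta_i$.

Extend $w$ to a neighborhood of $U$. On a smaller neighborhood we have $\rd\beta_1(w)\ge0$ and $\rd\beta_2(w)\le0$, because $w$ is adapted. Hence, on a neighborhood of $U$ that is independent of $\epsilon$,
\[
\bigl((\rd\beta_1-\epsilon\theta_1)-(\rd\beta_2-\epsilon\theta_2)\bigr)(w)\ \ge\ \epsilon\,(\theta_2-\theta_1)(w)>0 .
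\]
Away from $U$ the disks $L_1,L_2$ were already disjoint. So for small $\epsilon$, all the disks $L_i^\epsilon$ are pairwise disjoint.

Now remove standard neighborhoods of these disks, as in \cite[Theorem 3.1]{CET}. A neighborhood of $L_i^\epsilon$ is symplectomorphic to a neighborhood of the co-core of a Weinstein handle, by a map that matches the Liouville forms near $\Lambda_i$. Removing a thin handle and rounding the corner changes the boundary by $(+1)$-surgery along $\Lambda_i$. The new part of the boundary is strongly convex, and the rest is unchanged. We obtain a weak filling of $Y(X)$.

The removed handles and a collar of $Y_+$ form a copy of $C$ in $X$ whose inclusion is homotopic to $\iota$. So the class of the filling is $\epsilon\,\iota^*\Omega$. Dividing the symplectic form by $\epsilon$ finishes the proof.
\end{proof}

\section{Applications and comparison with SFT}\label{s:applications}
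For the assemblies of Lemma \ref{lem:topology}, $\iota^*$ identifies $H^2(Y;\R)$ with $\Hom(H,\R)$. So Theorem \ref{thm:main}(1) applies to \emph{every} weak filling of $Y$.

We specify the homomorphisms $h_j$ by labels. A ring block or a knot block \emph{labeled by} $A\in H$ has $h(S)=A$. A Morse block \emph{labeled by} $c_0,\dots,c_{2k}\in H$ has $h(S_m)=c_m-c_{m-1}$, so that Lemma \ref{lem:Morse} applies with $e_m=\Omega(c_m)$.

\subsection{Classes of weak fillings}

\begin{proof}[Proof of Theorem \ref{thm:chambers}]
For $\varepsilon\in\{\pm1\}^r$, put $v_\varepsilon=-\sum_i\varepsilon_iA_i$. Make a list that contains $v_\varepsilon$ once if $\varepsilon$ is the sign vector of $(\Omega(A_1),\dots,\Omega(A_r))$ for some $\Omega\in\mathcal C$, and twice otherwise. Call its entries $c_0,c_2,\dots,c_{2k}$, and put $c_m=0$ for odd $m$. Apply Lemma \ref{lem:topology} to the Morse block with these labels and to $r$ ring blocks labeled by $A_1,\dots,A_r$.

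If some $\Omega(A_i)$ vanishes, then $\Omega\notin\cF(Y)$ by Example \ref{ex:ring} and Theorem \ref{thm:main}(1). Otherwise $\Omega$ is fibered on all ring blocks. If $\varepsilon$ is its sign vector, then $\Omega(v_\varepsilon)=-\sum_i|\Omega(A_i)|$. This number is negative, and smaller than $\Omega(v_{\varepsilon'})$ for all $\varepsilon'\ne\varepsilon$.

If $\Omega\in\mathcal C$, the minimum of the $\Omega(c_m)$ is therefore attained once, and $\Omega\in\cF(Y)$ by Lemma \ref{lem:Morse}(2) and Theorem \ref{thm:main}(2). If $\Omega\notin\mathcal C$, the lowest order coefficient of $\sum(-1)^mT^{\Omega(c_m)}$ is $2$. Then $\Omega\notin\cF(Y)$ by Lemma \ref{lem:Morse}(1) and Theorem \ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Let $H=\Z A$. Apply Lemma \ref{lem:topology} to the knot block of $K$ and a ring block, both labeled by $A$, and let $Y_K$ be the result. If $K$ is fibered, every non-zero class is fibered on both blocks, so $Y_K$ is weakly fillable. Conversely, let $\Omega\in\cF(Y_K)$. The ring block gives $\Omega(A)\neq0$, and then Example \ref{ex:knot} shows that $\Delta_K$ is monic. An alternating knot with monic Alexander polynomial is fibered \cite{Mur}.
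\end{proof}

\subsection{Augmentations without fillings}
RSFT associates to a contact manifold $Y$ a $BL_\infty$ algebra \cite{MZ}, which can be defined over the rational group ring of $H_2(Y)$ \cite[\S 3.2.3]{Zhou}. Given a field $\mathbb K\supset\Q$ and a character $\chi:H_2(Y;\Z)\to\mathbb K^*$, we specialize the coefficients by $\chi$. An augmentation of the resulting algebra over $\mathbb K$ will be called a \emph{$\chi$-augmentation}. Let $\cN_\Q$ be the Novikov field, defined like $\cN$ but with rational coefficients. We use the following properties; see \cite{MZ}, \cite[\S 3.2]{Zhou} and \cite[\S 2]{LW}.
\begin{enumerate}
\item[(S1)] A weak filling $(W,\omega)$ with $[\omega|_Y]$ rational induces a $\chi$-augmentation over $\cN_\Q$, for $\chi(A)=T^{\omega(A)}$.
\item[(S2)] Augmentations of the components of a contact manifold, over a common field, define an augmentation of the whole.
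\item[(S3)] Let $Z$ be a Liouville cobordism and $\chi$ a character of $H_2(Z;\Z)$. Then a $\chi$-augmentation of the concave boundary induces one of the convex boundary.
\end{enumerate}
Since the structure constants are rational, a field embedding $\jmath$ turns a $\chi$-augmentation into a $(\jmath\circ\chi)$-augmentation.

\begin{proof}[Proof of Theorem \ref{thm:SFT}]
Let $H=\Z A$. Apply Lemma \ref{lem:topology} to the following blocks, and let $Y=Y(X)$:
\begin{itemize}
\item the ring block $\bB_1$, labeled by $A$;
\item the Morse block $\bB_2$ with $k=1$, labeled by $(A,0,A)$;
\item the Morse block $\bB_3$ with $k=1$, labeled by $(-A,0,-A)$.
\end{itemize}
Suppose that $Y$ has a weak filling, and let $a$ be the area of $A$. By Theorem \ref{thm:main}(1), $a\ne0$, and both $2T^{a}-1$ and $2T^{-a}-1$ are units of $\cN$. But one of them has lowest order coefficient $2$. This proves (1).

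For (2), put $A_1=A_2=A$ and $A_3=-A$. Write $h_j=\Omega_j(\cdot)A_j$ with $\Omega_j\in H^2(Q_j;\Z)$. By Example \ref{ex:ring} and Lemma \ref{lem:Morse}(2), $\Omega_j$ is fibered on $\bB_j$. The manifold $T^*\widehat Q_j$ is itself an assembly of the single block $\bB_j$. By Theorem \ref{thm:main}(2), $Y_j:=Y(T^*\widehat Q_j)$ has a weak filling in the integral class $\iota^*\Omega_j$. By (S1), it has an augmentation over $\cN_\Q$ for the character $T^{\iota^*\Omega_j}$.

The field $\cN_\Q$ has the cardinality of the continuum, and both $T$ and $\chi(A_j)$ are transcendental over $\Q$. So there is an embedding $\jmath_j:\cN_\Q\to\C$ with $\jmath_j(T)=\chi(A_j)$. Applying it, we get an augmentation of $Y_j$ over $\C$ for the character $\chi\circ h_j\circ\iota_*$. By (S2), these combine to an augmentation of $Y_1\sqcup Y_2\sqcup Y_3$.

The handles of $X$ are attached away from the spheres $\Lambda_i$. Together with the component $T^*\widehat Q_0$, they therefore form a Liouville cobordism $Z$ from $Y_1\sqcup Y_2\sqcup Y_3$ to $Y$. The union $Z\cup C$ is also obtained by attaching the same pieces to the three surgery cobordisms of the $Y_j$. So there is a map $Z\cup C\to X$ that restricts, up to homotopy, to the maps $\iota$ on $Y$ and on each $Y_j$. Pull $\chi$ back by this map and apply (S3). The result is a $\chi$-augmentation of $Y$, which proves (2).

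Finally, consider the ring homomorphism $\Q[H_2(Y;\R)]\to\C$ that sends the group element $sA$ to $e^s$. Since $e$ is transcendental, the specialized algebra has an augmentation. Hence the unit is not a boundary in the fully twisted theory, which means that $\APT_{\mathrm{tw}}(Y)=\infty$. Overtwisted manifolds have vanishing fully twisted contact homology \cite{BvK}, \cite[\S 3.2.3]{Zhou}, so $Y$ is tight.
\end{proof}

\begin{remark}
The augmentation is built from fillings of $Y_2$ and $Y_3$ that give $A$ areas of opposite signs. These fillings cannot be glued to $Z$ together, but their augmentations can be combined after applying different field embeddings. Only (S1)--(S3) enter the argument. It therefore applies to any construction of full SFT with these properties, and shows in that case that $Y$ has no fully twisted algebraic torsion in the sense of \cite{LW}.
\end{remark}

\end{document}
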